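\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Pb}{\overline{\mathbb{P}}}

\title{Unknown I.I.D.\@ Prophets with a Prior:\\ A Short Proof of the $1/e$ Impossibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A gambler sees $n$ i.i.d.\ random variables one at a time and may keep one of them. Their distribution has been drawn from a finite list according to a known prior. Correa, D\"utting, Fischer, Schewior, and Ziliotto (ITCS,~2021) showed that the gambler cannot guarantee more than a $1/e$ fraction of the expected maximum, and thereby determined the prophet inequality for exchangeable sequences. Their proof combines Ramsey's theorem with a minimax argument. Two recent proofs use explicit instances, analyzed through a dual martingale or through the gambler's posterior. We give a proof that needs none of these tools. A telescoping sum bounds the reward of any stopping rule in terms of the distribution of its stopping time alone, and a one-line integral then produces the constant $1/e$. The same argument gives the exact constant for each~$n$ and covers a gambler with additional samples.
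\end{abstract}

\section{Introduction}

Prophet inequalities measure what is lost by having to decide online. A \emph{gambler} is shown non-negative random variables $X_1,\dots,X_n$ in order and collects the value $X_\tau$ at a stopping time $\tau$ of their choice, while a \emph{prophet} collects the largest value. For i.i.d.\ draws from a known distribution, the best fraction of the prophet's expected reward that the gambler can guarantee is about $0.745$ \citep{HK82,CFHOV17}. For an unknown distribution it falls to $1/e$, which is what the rule for the secretary problem achieves \citep{CDFS19}.

Between these two lies the setting where the distribution is one of finitely many known scenarios, selected at random according to a known prior. \citet[Theorem~5.1]{CDFSZ21} proved that in the worst case this knowledge is of no help, and the answer is again $1/e$. Mixtures of i.i.d.\ sequences are exchangeable, so their theorem also settles a question of \citet{HK92} on exchangeable random variables. This theorem is our subject; we do not revisit the algorithmic results of the same paper.

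We know of three proofs. The original one uses Ramsey's theorem for hypergraphs to find values on which a given rule essentially looks only at ranks, appeals to the optimal solution of the secretary problem, and obtains a prior from the minimax theorem and Kuhn's theorem. \citet{AAIKS26} construct $m$ explicit scenarios with nested supports and bound the gambler's reward by a dual martingale, for a ratio of $1/e+O(m^{-1/2})$. \citet{FS26} use scenarios that are rescalings of a single distribution. They compute the gambler's posterior, bound the surplus of stopping over waiting at each level and time as $n\to\infty$, and tune the prior to obtain $1/e+O(m^{-2/3})$, a rate they show to be optimal up to logarithmic factors.

\subsection{Our Contribution}

We give a self-contained proof of the theorem, with finite supports and for every sufficiently large~$n$. It takes an arbitrary stopping rule and never asks what the gambler believes or how an optimal gambler would act. In particular it involves no posterior, no dynamic program or martingale, and no limit, and it does not assume that $1/e$ is optimal for the secretary problem.

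\paragraph{The Instance.}
Scenario $j$ is obtained from scenario $j-1$ by adding a very large \emph{top value} that has a small probability~$p$. The prior is chosen so that all top values contribute equally to the expected reward. This is the instance of \citet[Section~3]{FS26}, with uniform weights and with the lowest values merged into~$0$. The observation that only the probability of selecting the top value matters also appears there. Our contribution is the way this probability is bounded.

\paragraph{The Analysis.}
We bound the probability of selecting the top value at step $i$ in two ways. First, the rule must reach step~$i$ and the top value must then appear, which gives $p\cdot\P[\tau\geq i]$. Second, until its top value appears, scenario $j$ looks exactly like scenario $j-1$. Almost every stop in scenario $j-1$ thus recurs as a mistake in scenario~$j$, and on average over $j$ this leaves only about $ip\cdot\P[\tau=i]$. Using the second bound up to a step $k$ and the first thereafter gives about
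\[
	p\cdot\bigl(\E[\tau]-k\,\P[\tau>k]\bigr).
\]
For the best $k$, the term in parentheses is at most $1+n/e$, whatever the distribution of~$\tau$. The prophet finds the top value with probability about $np$, and the theorem follows.

The resulting error term is $O(m^{-1/2})$, like that of \citet{AAIKS26}. We do not recover the sharper rate of \citet{FS26}, which the theorem does not require.

\subsection{Further Related Work}

Priors that hide the scale of the observations have long been used for the game of googol \citep{Fer89,Gne94}, and \citet{GST22} construct explicit distributions that replace Ramsey arguments in online problems with ordinal objectives. Our two bounds, taken together, are an analogue of the constraint in the linear program of \citet{BJS14} for the secretary problem. There the constraint comes from the rule seeing only ranks, whereas here it comes from averaging over scenarios. The inequality for $\E[\tau]-k\,\P[\tau>k]$ is a discrete form of a known fact about pricing: if a buyer's value lies in $[0,1]$, then its mean exceeds the revenue of the best posted price by at most $1/e$ \citep{BS08}. We apply it with the stopping time in the role of the value.

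\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.

\paragraph{Priors.}
An instance consists of distributions $F^1,\dots,F^m$ on the non-negative reals, called scenarios, and a prior $\theta=(\theta_1,\dots,\theta_m)$. Scenario $j$ is selected with probability $\theta_j$, and $X_1,\dots,X_n$ are then drawn independently from $F^j$. The gambler knows $n$ and the instance, but not~$j$. Expectations without further decoration refer to this experiment.

\paragraph{Stopping Rules.}
A stopping rule consists of functions $r_i:\mathbb{R}_+^i\to[0,1]$ for $i\in[n]$, which may depend on the instance. On reaching step $i$ it stops with probability $r_i(X_1,\dots,X_i)$, using private coins that are independent of the observations. We denote its stopping time by $\tau$. A rule that never stops earns~$0$, so for upper bounds we may assume that $r_n\equiv1$ and thus $\tau\in[n]$. The event $\{\tau=i\}$ is determined by the coins and $X_1,\dots,X_i$, and the event $\{\tau\geq i\}$ by the coins and $X_1,\dots,X_{i-1}$.

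\section{Unknown Distribution With Prior}
\label{sec:main}

We prove the following statement. Theorem~5.1 of \citet{CDFSZ21}, which asserts the bound $1/e+\delta$ for every $\delta>0$ and all $n\geq n_0(\delta)$, follows with $n_0=\max\{3,\lceil4/\delta\rceil\}$.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there are $m=n^2$ finitely supported distributions $F^1,\dots,F^m$ and a prior $\theta$ over them such that every stopping rule satisfies
\[
	\E[X_\tau]\leq\left(\frac1e+\frac4n\right)\cdot\E[\max\{X_1,\dots,X_n\}].
\]
\end{theorem}

The answer to the question of \citet{HK92} is an immediate consequence.

\begin{corollary}\label{cor:exch}
The largest fraction of the expected maximum that a gambler can guarantee on all finite exchangeable sequences with values in $[0,1]$ and known joint distribution is $1/e$.
\end{corollary}
\begin{proof}
The sequences of Theorem~\ref{thm:main} are exchangeable and bounded, so they can be scaled into $[0,1]$. The guarantee of $1/e$ is due to \citet{EK91}; a proof is included in Proposition~\ref{prop:exact}.
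\end{proof}

We describe the instance in Section~\ref{sec:instance}, bound the probability of selecting a top value in Section~\ref{sec:top}, and fix the parameters in Section~\ref{sec:proof}.

\subsection{A Hard Finite Instance}
\label{sec:instance}

Let $p\in(0,1)$ and let $m\geq2$ be an integer. Let $F^0$ be the point mass at $0$. For $j\in[m]$, a draw from $F^j$ equals the \emph{top value} $m^j$ with probability $p$, and otherwise is a draw from $F^{j-1}$. Thus $F^j$ has support $\{0,m,m^2,\dots,m^j\}$. The prior is $\theta_j=c\,m^{-j}$ for $j\in[m]$, where $c$ is a normalizing constant.

Fix a stopping rule. For $j=0,\dots,m$, write $\P_j$ for probabilities when this rule is run on i.i.d.\ draws from $F^j$. Let $\Pb=\frac1m\sum_{j=1}^m\P_j$ be their \emph{uniform} average over $j\in[m]$, with expectation $\Eb$, and let
\[
	w=\frac1m\sum_{j=1}^m\P_j[X_\tau=m^j].
\]
In scenario $j$, all values other than $m^j$ are at most $m^{j-1}$, and $m^j$ appears with probability $1-(1-p)^n$. Since $\theta_jm^j=c$,
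\begin{equation}\label{eq:rewards}
	\E[X_\tau]\leq cm\left(w+\frac1m\right)
	\qquad\text{and}\qquad
	\E[\max\{X_1,\dots,X_n\}]\geq cm\bigl(1-(1-p)^n\bigr).
\end{equation}

\subsection{Selecting the Top Value: A Telescoping Argument}
\label{sec:top}

The first lemma bounds $w$ in terms of the distribution of $\tau$.

\begin{lemma}\label{lem:telescope}
For every $k\in\{0,\dots,n-1\}$,
\[
	w\leq p\,\bigl(\Eb[\tau]-k\,\Pb[\tau>k]\bigr)+\frac1m.
\]
\end{lemma}
\begin{proof}
Let $w_i=\frac1m\sum_{j=1}^m\P_j[\tau=i,\,X_i=m^j]$, so that $w=\sum_{i=1}^nw_i$. Under each $\P_j$, the event $\{\tau\geq i\}$ is independent of $X_i$, and therefore
\begin{equation}\label{eq:late}
	w_i\leq p\,\Pb[\tau\geq i].
\end{equation}

For a second bound, note that under $\P_j$, with probability $(1-p)^i$, none of $X_1,\dots,X_i$ equals $m^j$. Conditioned on this event they are i.i.d.\ from $F^{j-1}$, so the rule stops at step $i$ with probability $\P_{j-1}[\tau=i]$, and such a stop misses the top value. Hence
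\[
	\P_j[\tau=i,\,X_i=m^j]\leq\P_j[\tau=i]-(1-p)^i\,\P_{j-1}[\tau=i].
\]
Average this over $j\in[m]$. Since $\frac1m\sum_{j=1}^m\P_{j-1}[\tau=i]\geq\Pb[\tau=i]-\frac1m\P_m[\tau=i]$ and $1-ip\leq(1-p)^i\leq1$, we obtain
\begin{equation}\label{eq:early}
	w_i\leq ip\,\Pb[\tau=i]+\frac1m\,\P_m[\tau=i].
\end{equation}

Now sum \eqref{eq:early} over $i\leq k$ and \eqref{eq:late} over $i>k$. The terms $\P_m[\tau=i]$ add up to at most~$1$, and
\[
	\sum_{i\leq k}i\,\Pb[\tau=i]+\sum_{i>k}\Pb[\tau\geq i]
	=\Eb\bigl[\tau\mathbf{1}_{\tau\leq k}+(\tau-k)\mathbf{1}_{\tau>k}\bigr]
	=\Eb[\tau]-k\,\Pb[\tau>k].\qedhere
\]
\end{proof}

The second lemma chooses $k$. It holds for any random variable with values in $[n]$.

\begin{lemma}\label{lem:price}
Let $R=\max_{0\leq k<n}k\,\Pb[\tau>k]$. Then $\Eb[\tau]-R\leq1+n/e$.
\end{lemma}
\begin{proof}
By definition of $R$ we have $\Pb[\tau>k]\leq\min\{1,R/k\}$ for $1\leq k<n$. Thus
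\begin{equation}\label{eq:integral}
	\Eb[\tau]\leq1+\sum_{k=1}^{n-1}\min\Bigl\{1,\frac Rk\Bigr\}
	\leq1+\int_0^n\min\Bigl\{1,\frac Rx\Bigr\}\,\mathrm{d}x
	=1+R+R\ln\frac nR,
\end{equation}
where the last term is read as $0$ if $R=0$. That term is largest for $R=n/e$, where it equals $n/e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Take $m=n^2$ and $p=1/m$. By Lemmas~\ref{lem:telescope} and~\ref{lem:price}, $mw\leq n/e+2$. Moreover,
\[
	m\bigl(1-(1-p)^n\bigr)\geq m\Bigl(np-\tbinom n2p^2\Bigr)\geq n-\frac12.
\]
So by \eqref{eq:rewards}, for $n\geq3$,
\[
	\frac{\E[X_\tau]}{\E[\max\{X_1,\dots,X_n\}]}\leq\frac{n/e+3}{n-1/2}\leq\frac1e+\frac4n.
	\tag*{\qed}
\]

\section{Two Extensions}

The proof of Theorem~\ref{thm:main} is complete, and we now record two statements that follow from a closer look at~\eqref{eq:integral}.

\subsection{A Tight Bound for Each $n$}

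Keeping the sum in \eqref{eq:integral} in place of the integral yields exactly the success probability of the best cutoff rule for the secretary problem. For $n\geq2$, let
\[
	s_n=\max_{r\in[n-1]}\frac rn\sum_{k=r}^{n-1}\frac1k.
\]

\begin{proposition}\label{prop:exact}
Let $n\geq2$. The best guarantee for exchangeable sequences of length $n$ is $s_n$, and the same is true for finite mixtures of finitely supported i.i.d.\ sequences. Moreover, $s_n\geq1/e$.
\end{proposition}
\begin{proof}
For $y\in[0,n-1]$ let $h(y)=1+\sum_{k=1}^{n-1}\min\{1,y/k\}-y$. This function is linear between consecutive integers, $h(r)=r\sum_{k=r}^{n-1}1/k$ for $r\in[n-1]$, and $h(0)=1\leq h(1)$. Its maximum is therefore $ns_n$. Comparing the sum with an integral from below gives $h(y)\geq y\ln(n/y)$, and $y=n/e$ shows that $s_n\geq1/e$.

The first inequality in \eqref{eq:integral} says that $\Eb[\tau]-R\leq h(R)\leq ns_n$. By Lemma~\ref{lem:telescope} and \eqref{eq:rewards}, no rule achieves a ratio above
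\[
	\frac{p\,ns_n+2/m}{1-(1-p)^n}
\]
on the instance with parameters $p$ and $m$. Letting $m\to\infty$ and then $p\to0$ proves the upper bound.

The lower bound is the standard one. Given an exchangeable sequence, break ties by independent uniform labels. Conditioned on the set of labeled values, they arrive in uniformly random order. The rule that skips $r$ values and then accepts the first one to exceed all its predecessors thus selects the maximum with conditional probability $\sum_{i=r+1}^n\frac1n\cdot\frac r{i-1}$. For the best $r$ this equals $s_n$.
\end{proof}

\subsection{Additional Samples}

The upper bound of \citet{CDFS19} for a gambler with $\beta n$ samples also remains valid when the prior is known.

\begin{proposition}
Fix $\beta\geq0$, and suppose that the gambler first sees $\lfloor\beta n\rfloor$ additional independent samples from the selected scenario. On the instance of Theorem~\ref{thm:main}, as $n\to\infty$, the best achievable ratio is at most $(1+\beta)/e+o(1)$ if $\beta\leq1/(e-1)$, and at most $\beta\ln(1+1/\beta)+o(1)$ otherwise.
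\end{proposition}
\begin{proof}
Let $\ell=\lfloor\beta n\rfloor$ and $N=n+\ell$. View the samples as the first $\ell$ of $N$ observations, so that $\ell<\tau\leq N$. The bounds in \eqref{eq:rewards} are unchanged, and Lemma~\ref{lem:telescope} and \eqref{eq:integral} hold with $N$ in place of~$n$. In addition we now have $R\geq\ell\,\Pb[\tau>\ell]=\ell$. As in Section~\ref{sec:proof}, the ratio is at most
\[
	\frac{3+\max_{\ell\leq y\leq N}y\ln(N/y)}{n-1/2}
	=\max_{\beta\leq x\leq1+\beta}x\ln\frac{1+\beta}{x}+o(1).
\]
The maximum on the right is attained at $x=\max\{\beta,(1+\beta)/e\}$, which gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem[AmaniHamedani et~al.(2026)]{AAIKS26}
A.~AmaniHamedani, A.~Aouad, S.~I\c{s}{\i}k, T.~Kesselheim, and A.~Saberi.
Bayesian optimal stopping: Invincible prophets and achievable philosophers.
arXiv:2611.26829, 2026.

\bibitem[Bergemann and Schlag(2008)]{BS08}
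D.~Bergemann and K.~H. Schlag.
Pricing without priors.
\emph{Journal of the European Economic Association}, 6(2--3):560--569, 2008.

\bibitem[Buchbinder et~al.(2014)]{BJS14}
N.~Buchbinder, K.~Jain, and M.~Singh.
Secretary problems via linear programming.
\emph{Mathematics of Operations Research}, 39(1):190--206, 2014.

\bibitem[Correa et~al.(2017)]{CFHOV17}
J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld.
Posted price mechanisms for a random stream of customers.
In \emph{Proceedings of EC}, 2017.

\bibitem[Correa et~al.(2019)]{CDFS19}
J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior.
Prophet inequalities for i.i.d.\ random variables from an unknown distribution.
In \emph{Proceedings of EC}, 2019. arXiv:1811.06114.

\bibitem[Correa et~al.(2021)]{CDFSZ21}
J.~Correa, P.~D\"utting, F.~Fischer, K.~Schewior, and B.~Ziliotto.
Unknown i.i.d.\ prophets: Better bounds, streaming algorithms, and a new impossibility.
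In \emph{Proceedings of ITCS}, 2021. Theorem numbers refer to arXiv:2007.06110.

\bibitem[Elton and Kertz(1991)]{EK91}
J.~Elton and R.~P. Kertz.
Comparison of stop rule and maximum expectations for finite sequences of exchangeable random variables.
\emph{Stochastic Analysis and Applications}, 9, 1991.

\bibitem[Ferguson(1989)]{Fer89}
T.~S. Ferguson.
Who solved the secretary problem?
\emph{Statistical Science}, 4(3):282--289, 1989.

\bibitem[Fischer and Schewior(2026)]{FS26}
F.~Fischer and K.~Schewior.
Prophet inequalities for mixtures of i.i.d.\ random variables.
arXiv:2611.34264, 2026.

\bibitem[Gnedin(1994)]{Gne94}
A.~V. Gnedin.
A solution to the game of googol.
\emph{Annals of Probability}, 22(3):1588--1595, 1994.

\bibitem[Gravin et~al.(2022)]{GST22}
N.~Gravin, E.~Sun, and Z.~G. Tang.
Online ordinal problems: Optimality of comparison-based algorithms and their cardinal complexity.
arXiv:2204.01418, 2022.

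\bibitem[Hill and Kertz(1982)]{HK82}
T.~P. Hill and R.~P. Kertz.
Comparisons of stop rule and supremum expectations of i.i.d.\ random variables.
\emph{Annals of Probability}, 10(2):336--345, 1982.

\bibitem[Hill and Kertz(1992)]{HK92}
T.~P. Hill and R.~P. Kertz.
A survey of prophet inequalities in optimal stopping theory.
\emph{Contemporary Mathematics}, 125:191--207, 1992.

\end{thebibliography}

\end{document}
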